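\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bj}{\mathbf j}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Gaussian Approximation for High-Dimensional Weighted and Two-Sample $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Imai25} bounds the error, over rectangles, of the Gaussian approximation to a high-dimensional vector of second-order $U$-statistics. The observations are independent but need not be identically distributed, and neither Hoeffding component has to dominate. We give a short, self-contained proof of this bound. All maximal estimates come from one symmetrization inequality for summands of low degree, so neither martingale inequalities nor maximal inequalities for higher-order $U$-statistics are needed. The interaction between the linear and quadratic components is controlled by the stability of logistic weights under resampling. This also lowers one logarithmic exponent in the bound from $7$ to $5$.
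\end{abstract}

\section{Introduction}

Simultaneous inference on many parameters requires approximations to the probability that a long vector of statistics falls in a rectangle. For sums of independent vectors, \citet{CCK13} obtained Gaussian approximations whose error depends only logarithmically on the dimension. Problems with many weak instruments, many covariates or small bandwidths lead instead to second-order $U$-statistics whose quadratic part cannot be neglected.

\citet{IK25} treated such statistics for i.i.d.\ observations. The work closest to this paper is \citet[Theorem 3.1]{Imai25}, which allows non-identical distributions and index-dependent kernels, and thereby covers weighted and two-sample statistics. More recently, \citet{CH26} studied Gaussian chaos approximations for degenerate kernels in the i.i.d.\ case, and \citet{CCKK26} obtained nearly optimal bounds for independent sums. Neither result contains Imai's theorem.

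The only proof of that theorem known to us is the original one. It imports an exchangeable-pair theorem and a martingale maximal inequality from \citet{IK25}, derives maximal inequalities for $U$-statistics by induction on the order, and proves a separate fourth-moment inequality. It then splits a conditional covariance matrix into seven degenerate $U$-statistics of orders up to three, which are controlled through nineteen kernel estimates.

This paper proves the theorem with none of these ingredients. There are three simplifications.
\begin{enumerate}
\item The classical symmetrization inequality stays valid for dependent summands of bounded degree (Lemma \ref{lem:max}). We can therefore treat each sum over observations as if its terms were independent, without decomposing it further.
\item We view the Hoeffding projections as functions on one measure space. The covariance error then consists of three explicit terms, and a single rescaling turns every hypothesis into a bound by a power of $\log(np)$.
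\item The derivatives of a logistic test function are dominated by weights that typically change by a bounded factor when one observation is resampled. This controls the mixed linear--quadratic term better than a maximal inequality does.
\end{enumerate}

On the technical side, several devices are borrowed. The exchangeable pair is the one used by \citet{IK25} and \citet{Imai25}; see also \citet{DP17}. The use of symmetry to reach a fourth-order remainder appears in \citet{FK21} and \citet{CCKK22}. For independent sums, \citet{CCKK26} combine logistic smoothing, Slepian interpolation and the trapezoidal rule, as we do here, and \citet{GZ26} use a softmax smoothing. Lemma \ref{lem:smooth}(i) is a smoothed form of Nazarov's inequality \citep[see][]{CCK17}, and we claim no novelty for that lemma. Lemma \ref{lem:max} is a relative of decoupling \citep{dlPG99} and of Pisier's inequality for low-degree functions \citep{EI20}. Its proof adapts the semigroup identity of \citet{IvHV20}, and its second part extends Lemma 9 of \citet{CCK15}. The resampling argument for softmax weights comes from differential privacy; see \citet{SU17}. Our contribution is the short route through these ideas, and the smaller exponent it yields.

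\paragraph{Organization:}
Section \ref{sec:setup} fixes the setting, Section \ref{sec:main} states the theorem, Section \ref{sec:max} states the maximal inequalities, and Section \ref{sec:end} concludes. All proofs are in the Supplementary Materials that follow.

\paragraph{Notations:}
Let $[n]=\{1,\dots,n\}$, and let $\mathcal R_p$ be the class of rectangles in $\R^p$. We write $\|\cdot\|_r$ for the norm of $L^r(\pr)$ and $|\cdot|_\infty$ for the maximum norm on $\R^p$. For functions on another measure space, $|\cdot|_s$ is the $L^s$ norm and $\ip\cdot\cdot$ is the $L^2$ inner product. The indices $i,l,m$ range over $[n]$, and $j,k$ range over $[p]$. The relation $a\lesssim b$ means $a\le Cb$ with a universal constant $C$. Throughout, $n\ge2$, $p\ge3$ and
\[
L:=\log(np)>1 .
\]

\section{Setup}\label{sec:setup}

Let $X=(X_1,\dots,X_n)$ have independent components, where $X_i$ has law $P_i$ on a measurable space $S_i$. Applied to a function of $X$, the symbol $P_i$ means integrating out $X_i$. For each $j$, let $\psi_{j,(i,m)}\in L^4(P_i\otimes P_m)$, $i\ne m$, be kernels with $\psi_{j,(i,m)}(x,x')=\psi_{j,(m,i)}(x',x)$. Since there are finitely many kernels, we may take all $\sigma$-fields to be countably generated. Put
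\[
W_j:=\sum_{i<m}\bigl\{\psi_{j,(i,m)}(X_i,X_m)-\E\psi_{j,(i,m)}(X_i,X_m)\bigr\},\qquad
\Sigma:=\operatorname{Cov}(W),
\]
and assume $\sigma_j^2:=\Sigma_{jj}>0$. The Hoeffding projections are
\[
\pi_{1,i}\psi_j=\sum_{m\ne i}(1-P_i)P_m\psi_{j,(i,m)},\qquad
\pi_{2,im}\psi_j=(1-P_i)(1-P_m)\psi_{j,(i,m)} .
\]

Let $S$ be the disjoint union of the $S_i$, with the measure $\mu=\sum_iP_i$. Define $f_j$ on $S$ by $f_j=\pi_{1,i}\psi_j$ on $S_i$. Define the symmetric function $g_j$ on $S\times S$ by $g_j=\pi_{2,im}\psi_j$ on $S_i\times S_m$ for $i\ne m$, and $g_j=0$ on $S_i\times S_i$. We work with the random functions
\[
u_{jm}:=g_j(\cdot,X_m),\qquad u_j:=\sum_mu_{jm}
\]
on $(S,\mu)$. For fixed $j$, the $u_{jm}$ are independent and centered. The restriction of $u_j$ to $S_i$ does not involve $X_i$, and it has $P_i$-integral zero, as does $f_j$. The Hoeffding decomposition reads
\begin{equation}\label{eq:hoef}
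W_j=\sum_i\bigl(f_j+\tfrac12u_j\bigr)(X_i),\qquad
\Sigma_{jk}=\ip{f_j}{f_k}+\tfrac12\E\ip{u_j}{u_k}.
\end{equation}

\section{Main Result}\label{sec:main}

For $q\in[4,\infty]$, set
\begin{align*}
\Delta_1^{(0)}&:=\max_{j,k}\sum_{m\ne l}\frac{\E\ip{u_{jm}}{u_{kl}}^2}{\sigma_j^2\sigma_k^2},&
\Delta_1^{(1)}&:=\max_{j,k}\sum_{m}\frac{\E\ip{f_j}{u_{km}}^2}{\sigma_j^2\sigma_k^2},\\
\Delta_{2,*}^{(1)}(1)&:=\max_j\frac{|f_j|_4^4}{\sigma_j^4},&
\Delta_{2,q}^{(2)}(1)&:=n^{4/q}L\Bigl\|\max_{j,i}\frac{|f_j(X_i)|}{\sigma_j}\Bigr\|_q^4,\\
\Delta_{2,*}^{(1)}(2)&:=L^3\max_j\sum_m\frac{\E|u_{jm}|_4^4}{\sigma_j^4},&
\Delta_{2,*}^{(2)}(2)&:=L^2\max_j\sum_m\frac{\E|u_{jm}|_2^4}{\sigma_j^4},\\
\Delta_{2,*}^{(3)}(2)&:=L^4\,\E\max_{j,m}\frac{|u_{jm}|_4^4}{\sigma_j^4},&
\Delta_{2,q}^{(4)}(2)&:=n^{4/q}L^5\Bigl\|\max_{j,i,m}\frac{|g_j(X_i,X_m)|}{\sigma_j}\Bigr\|_q^4,\\
\Delta_{2,q}^{(5)}(2)&:=n^{4/q}L^3\Bigl\|\max_{j,m}\frac{|u_{jm}|_2}{\sigma_j}\Bigr\|_q^4 .
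\end{align*}
Let $\Delta_{2,q}(1)$ be the sum of the two quantities with argument $(1)$, and $\Delta_{2,q}(2)$ the sum of the five with argument $(2)$. These are exactly the quantities of the same names in \citet{Imai25}. Indeed, $|u_{jm}|_s^s=\sum_{i\ne m}P_i|\pi_{2,im}\psi_j|^s$, and in the contraction notation of that paper
\[
\ip{u_{jm}}{u_{kl}}=\sum_{i\ne m,l}\pi_{2,im}\psi_j\star_i^1\pi_{2,il}\psi_k,\qquad
\ip{f_j}{u_{km}}=\sum_{i\ne m}\pi_{1,i}\psi_j\star_i^1\pi_{2,im}\psi_k .
\]

\begin{theorem}\label{thm:main}
Suppose that $\psi_{j,(i,m)}\in L^q(P_i\otimes P_m)$ for all $j$ and $i\ne m$, where $q\in[4,\infty]$. Let $Z\sim N(0,\Sigma)$. Then
\[
\sup_{A\in\mathcal R_p}|\pr(W\in A)-\pr(Z\in A)|\lesssim
\delta:=\sqrt{\Delta_1''}+\bigl\{(\Delta_{2,q}(1)+\Delta_{2,q}(2))L^5\bigr\}^{1/4},
\]
where
\[
\Delta_1'':=\sqrt{\Delta_1^{(0)}}\,L^3+\sqrt{\Delta_1^{(1)}}\,L^{5/2}
+\max_j\frac{|f_j|_2}{\sigma_j}\,\bigl(\Delta_{2,q}^{(5)}(2)L^5\bigr)^{1/4}.
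\]
\end{theorem}

The proof is in Section \ref{sec:proof}.

\begin{rmk}[Comparison with earlier bounds]
Theorem 3.1 of \citet{Imai25} is the same statement with $L^7$ in place of $L^5$ in the last term of $\Delta_1''$. It therefore follows from Theorem \ref{thm:main}. The corresponding term in the i.i.d.\ bound of \citet{IK25} carries $\log^9p$. A maximal inequality alone would give the exponent $9$ in our proof too. The gain comes from Step 5.
\end{rmk}

\begin{rmk}[Conditions for convergence]
Since $|f_j|_2\le\sigma_j$, the last term of $\Delta_1''$ no longer needs a condition of its own. The bound tends to zero whenever
\[
\Delta_1^{(0)}L^6+\bigl(\Delta_1^{(1)}+\Delta_{2,q}(1)+\Delta_{2,q}(2)\bigr)L^5\to0 .
\]
\end{rmk}

\section{Maximal Inequalities}\label{sec:max}

A function of $X$ has \emph{degree at most $d$} if it is a finite sum of integrable functions, each depending on at most $d$ of the $X_i$. In the next lemma, $\eta_{ia}$ may depend on all the observations. The proof is in Section \ref{sec:pfmax}.

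\begin{lemma}\label{lem:max}
Let $a$ range over a set of at most $(np)^2$ elements. Let $1\le r\le4L$, let $s\in\{2,4\}$, and let $\nu$ be a finite measure. If the $\eta_{ia}$ are $L^s(\nu)$-valued functions of $X$ of degree at most $5$, then
\begin{equation}\label{eq:K}
\Bigl\|\max_a\Bigl|\sum_i(1-P_i)\eta_{ia}\Bigr|_s\Bigr\|_r
\lesssim\sqrt L\,\Bigl\|\max_a\Bigl|\Bigl(\sum_i\eta_{ia}^2\Bigr)^{1/2}\Bigr|_s\Bigr\|_r .
\end{equation}
This includes real-valued $\eta_{ia}$, by taking $\nu$ to be a point mass. If the $\eta_{ia}$ are real-valued and nonnegative, then also
\begin{equation}\label{eq:P}
\Bigl\|\max_a\sum_i\eta_{ia}\Bigr\|_r
\lesssim\Bigl\|\max_a\sum_iP_i\eta_{ia}\Bigr\|_r+L\Bigl\|\max_{a,i}\eta_{ia}\Bigr\|_r .
\end{equation}
\end{lemma}

\section{Concluding Remarks}\label{sec:end}

The proof uses only the representation \eqref{eq:hoef} and the centering and symmetry of $f_j$ and $g_j$. It therefore applies without change to $V$-statistics whose diagonal kernels lie in $L^q$, once the centered diagonal terms are added to $f_j$. We do not claim that the remaining logarithmic exponents are optimal.

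\appendix
\renewcommand{\thesection}{S\arabic{section}}
\bigskip
\begin{center}{\Large\bf Supplementary Materials: Proofs}\end{center}

\section{Auxiliary Results}

Besides elementary inequalities, we use three standard facts. Let $\epsilon_i$ be independent uniform signs, and let $Z\sim N(0,\Sigma)$.
\begin{itemize}
\item Khintchine's inequality: $\|\sum_i\epsilon_ic_i\|_t\le\sqrt t\,(\sum_ic_i^2)^{1/2}$ for $t\ge2$ and real $c_i$.
\item Gaussian integration by parts: $\E[Z_jh(Z)]=\sum_k\Sigma_{jk}\E\partial_kh(Z)$ for $h\in C^1$ with bounded gradient.
\item The Gaussian maximal inequality: $\E|Z|_\infty\le\sqrt{2\log(2p)}\,\max_j\sqrt{\Sigma_{jj}}$.
\end{itemize}
For $b\in\R^p$, our test function is
\[
\phi_b(w):=\Bigl(1+\sum_je^{w_j-b_j}\Bigr)^{-1}.
\]
Let $\mathcal J=[p]^2\cup[p]^4$. For $\bj\in\mathcal J$, write $\partial_\bj$ for the corresponding partial derivative of order two or four. The following lemma is proved in Section \ref{sec:pfsmooth}.

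\begin{lemma}\label{lem:smooth}
Fix $b\in\R^p$ and write $\phi=\phi_b$.
\begin{enumerate}
\item[(i)] If $Z\sim N(0,\Sigma)$ with $\Sigma_{jj}=\sigma^2>0$ for all $j$, then for all $w\in\R^p$ and $t>0$,
\[
\E\bigl[\{\phi(1-\phi)\}(w+tZ)\bigr]\le\frac{\sqrt{2L}}{t\sigma}.
\]
\item[(ii)] There are functions $\bar\phi_\bj$, $\bj\in\mathcal J$, such that for all $w,w'\in\R^p$,
\[
|\partial_\bj\phi|\le\bar\phi_\bj,\qquad
\sum_{\bj\in\mathcal J}\bar\phi_\bj\le78\,\phi(1-\phi),\qquad
\bar\phi_\bj(w')\le e^{9|w-w'|_\infty}\bar\phi_\bj(w).
\]
\end{enumerate}
\end{lemma}

\section{Proof of Main Result}\label{sec:proof}

\paragraph{Step 1: Normalization.}
Every rectangle is an increasing union of compact ones. Appending the kernels $-\psi_j$ doubles $p$ and turns each compact rectangle into an orthant $\{w\le b\}$. If $q>4L$, then $n^{1/(4L)}\|\cdot\|_{4L}\le e^{1/4}\|\cdot\|_q$. Thus doubling $p$ and then replacing $q$ by $q\wedge4L$ increases $\delta$ by at most a universal factor. We may therefore consider only orthants and assume $4\le q\le4L$.

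We have $0<\delta<\infty$, and both sides of the theorem are invariant under multiplying each $\psi_j$ by a positive constant. So we may assume
\[
\sigma_j=\sigma:=L^{3/2}/\delta\qquad\text{for all }j .
\]
Each term in the definition of $\delta$ is at most $\delta$. Written out, this gives, for all $j,k$,
\begin{gather}
\sum_{m\ne l}\E\ip{u_{jm}}{u_{kl}}^2\le1,\qquad \sum_m\E\ip{f_j}{u_{km}}^2\le L,\label{eq:A1}\\
|f_j|_4^4\le L,\quad \sum_m\E|u_{jm}|_2^4\le L^{-1},\quad \sum_m\E|u_{jm}|_4^4\le L^{-2},\quad \E\max_{j,m}|u_{jm}|_4^4\le L^{-3},\label{eq:A2}\\
\Bigl\|\max_{j,i}|f_j(X_i)|\Bigr\|_q\vee \sqrt L\,\Bigl\|\max_{j,m}|u_{jm}|_2\Bigr\|_q\vee L\Bigl\|\max_{j,i,m}|g_j(X_i,X_m)|\Bigr\|_q\le n^{-1/q},\label{eq:A3}\\
\max_j|f_j|_2\,\Bigl\|\max_{k,m}|u_{km}|_2\Bigr\|_q\le Ln^{-1/q}.\label{eq:A4}
\end{gather}
By \eqref{eq:A3}, $\sigma^2\le n+\binom n2\le n^2$. Hence $1/n\le1/\sigma\le\delta$.

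\paragraph{Step 2: Three moment bounds.}
Put $\Gamma:=\max_j\sum_i(1+P_i)\{f_j(X_i)^4+u_j(X_i)^4\}$. We show that
\begin{equation}\label{eq:mom}
\Bigl\|\max_{j,i}|u_j(X_i)|\Bigr\|_q\lesssim n^{-1/q},\qquad
\E\Gamma\lesssim L,\qquad
\E\max_{j,k}\bigl|\ip{u_j}{u_k}-\E\ip{u_j}{u_k}\bigr|\lesssim L .
\end{equation}
Every summand to which we apply Lemma \ref{lem:max} has degree at most $5$. The largest degree occurs for $u_j(X_i)^4$.

\emph{First bound.} We have $u_j(X_i)=\sum_mg_j(X_i,X_m)$, with $P_mg_j(X_i,X_m)=0$ and $\sum_mP_mg_j(X_i,X_m)^2=|u_{ji}|_2^2$. Applying \eqref{eq:K} and \eqref{eq:P} to sums over $m$, and then \eqref{eq:A3}, we get
\[
\Bigl\|\max_{j,i}|u_j(X_i)|\Bigr\|_q^2
\lesssim L\Bigl\|\max_{j,i}\sum_mg_j(X_i,X_m)^2\Bigr\|_{q/2}
\lesssim L\,(L^{-1}+L\cdot L^{-2})\,n^{-2/q}.
\]

\emph{Second bound.} Let $v_j:=\sum_mu_{jm}^2$. By the symmetry of $g_j$ and \eqref{eq:A2}, we have $|\E v_j|_2^2=\sum_m\E|u_{jm}|_2^4\le L^{-1}$. By \eqref{eq:K} in $L^2(\mu)$, followed by \eqref{eq:P} and \eqref{eq:A2},
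\[
\E\max_j|v_j-\E v_j|_2^2\lesssim L\,\E\max_j\sum_m|u_{jm}|_4^4\lesssim L\,(L^{-2}+L\cdot L^{-3})\lesssim L^{-1}.
\]
Hence \eqref{eq:K} in $L^4(\mu)$ gives
\[
\E\max_j|u_j|_4^4\lesssim L^2\,\E\max_j|v_j|_2^2\lesssim L .
\]
Now apply \eqref{eq:P} to $\eta_{ij}=f_j(X_i)^4+u_j(X_i)^4$. Here $\sum_iP_i\eta_{ij}=|f_j|_4^4+|u_j|_4^4$, and $\E\max_{j,i}\eta_{ij}\lesssim1$ by \eqref{eq:A3} and the first bound. Thus $\E\Gamma\lesssim L$.

\emph{Third bound.} Let $U_j:=\sum_mu_{jm}\otimes u_{jm}\in L^2(\mu\otimes\mu)$. Expand $|\E U_j|_2^2$, using independence for $m\ne l$ and Jensen's inequality for $m=l$. By \eqref{eq:A1} and \eqref{eq:A2},
\[
|\E U_j|_2^2\le\sum_{m\ne l}\E\ip{u_{jm}}{u_{jl}}^2+\sum_m\E|u_{jm}|_2^4\le2 .
\]
By \eqref{eq:K}, \eqref{eq:P}, \eqref{eq:A2} and \eqref{eq:A3},
\[
\E\max_j|U_j-\E U_j|_2^2\lesssim L\,\E\max_j\sum_m|u_{jm}|_2^4\lesssim L\,(L^{-1}+L\cdot L^{-2})\lesssim1 .
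\]
So $\E\max_j|U_j|_2^2\lesssim1$. Write $c_{ml}=\ip{u_{jm}}{u_{kl}}$, suppressing $j,k$. Then
\[
\ip{u_j}{u_k}-\E\ip{u_j}{u_k}=\sum_m(1-P_m)\sum_lc_{ml},\qquad
\sum_{m,l}c_{ml}^2=\ip{U_j}{U_k}.
\]
Apply \eqref{eq:K} to the sum over $m$. Then split off the term $l=m$, and apply \eqref{eq:K} to the sum over $l$ of the vectors $(c_{ml}1_{\{m\ne l\}})_m\in\ell^2([n])$, whose $P_l$-means vanish. This gives
\begin{align*}
\E\max_{j,k}\bigl|\ip{u_j}{u_k}-\E\ip{u_j}{u_k}\bigr|^2
&\lesssim L\,\E\max_{j,k}\sum_m\Bigl(\sum_lc_{ml}\Bigr)^2\\
&\lesssim L^2\,\E\max_{j,k}\sum_{m,l}c_{ml}^2
\le L^2\,\E\max_j|U_j|_2^2\lesssim L^2 .
\end{align*}

\paragraph{Step 3: Reduction to smooth functions.}
Call $F\in C^4(\R^p)$ \emph{admissible} if its gradient is bounded and there are measurable weights $\omega_\bj$, $\bj\in\mathcal J$, with
\begin{equation}\label{eq:adm}
|\partial_\bj F|\le\omega_\bj,\qquad\sum_{\bj\in\mathcal J}\omega_\bj\le1,\qquad
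\omega_\bj(w')\le e^{9|w-w'|_\infty}\omega_\bj(w).
\end{equation}
In Steps 4 and 5 we prove that every admissible $F$ satisfies
\begin{equation}\label{eq:goal}
|\Lambda(F)|\lesssim L,\qquad\text{where}\quad
\Lambda(F):=\E\Bigl[W\cdot\nabla F(W)-\sum_{j,k}\Sigma_{jk}\partial_{jk}F(W)\Bigr].
\end{equation}
Let us first deduce the theorem from this. Take $Z$ independent of $X$. For $0<\alpha<\pi/2$, put
\[
F_\alpha(w):=\cot\alpha\;\E\phi_b(w\sin\alpha+Z\cos\alpha).
\]
Gaussian integration by parts gives
\[
\frac{d}{d\alpha}\E\phi_b(W\sin\alpha+Z\cos\alpha)=\Lambda(F_\alpha).
\]
The derivative $\partial_\bj F_\alpha(w)$ is dominated by $\cos\alpha\,\E\bar\phi_\bj(w\sin\alpha+Z\cos\alpha)$. By Lemma \ref{lem:smooth}, these functions have the last property in \eqref{eq:adm}, and their sum is at most $78\sqrt{2L}/\sigma$. So $F_\alpha$ divided by this constant is admissible. Integrating \eqref{eq:goal} over $\alpha$ yields
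\begin{equation}\label{eq:phi}
\sup_b|\E\phi_b(W)-\E\phi_b(Z)|\lesssim L^{3/2}/\sigma=\delta .
\end{equation}
Let $b+t$ denote $b$ with $t$ added to every coordinate. Since $pe^{-L}=1/n$,
\[
\phi_{b-L}(w)-1/n\le1_{\{w\le b\}}\le\phi_{b+L}(w)+1/n .
\]
Also $\partial_t\phi_{b+t}=\phi_{b+t}(1-\phi_{b+t})$, so Lemma \ref{lem:smooth}(i) gives
\[
\E\phi_{b+L}(Z)-\E\phi_{b-L}(Z)\le2L\sqrt{2L}/\sigma\lesssim\delta .
\]
These two displays, \eqref{eq:phi} and $1/n\le\delta$ imply $|\pr(W\le b)-\pr(Z\le b)|\lesssim\delta$, as required.

\paragraph{Step 4: Resampling one observation.}
Fix an admissible $F$, and let $X'$ be an independent copy of $X$. Let $y=(y_j)_j$ and $\tilde y=(\tilde y_j)_j$, where $y_j=f_j+u_j$ and $\tilde y_j=f_j+u_j/2$. Put
\[
D_i:=y(X_i')-y(X_i),\qquad \tilde D_i:=\tilde y(X_i')-\tilde y(X_i),\qquad
\theta_i:=|D_i|_\infty\vee|\tilde D_i|_\infty .
\]
Swapping $X_i$ and $X_i'$ preserves the joint law and does not change $y$ or $\tilde y$ on $S_i$. It therefore changes the signs of $D_i$ and $\tilde D_i$, and it sends $W$ to $W+D_i$.

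By this symmetry, \eqref{eq:A3} and \eqref{eq:mom}, there is a universal $\kappa>0$ with $\|\theta_i\|_q\le\kappa n^{-1/q}$. The event $B_i:=\{\theta_i>\kappa\}$ thus has probability at most $1/n$. By H\"older's inequality, for any random variable $\xi$,
\begin{equation}\label{eq:bad}
\E[|\xi|^r1_{B_i}]\le n^{-1}\bigl(n^{1/q}\|\xi\|_q\bigr)^r,\qquad r=1,2 .
\end{equation}

Let $\chi_i(t):=\tilde D_i\cdot\nabla F(W+tD_i)$. The swap shows that $\E\chi_i(1)=-\E\chi_i(0)$ and $\E\chi_i'(1)=\E\chi_i'(0)$. Since $W=\sum_i\tilde y(X_i)$ and $\E[\tilde y(X_i')\mid X]=0$,
\begin{equation}\label{eq:swap}
\E[W\cdot\nabla F(W)]=-\sum_i\E\chi_i(0)
=\frac12\sum_i\E[\chi_i(1)-\chi_i(0)]
=\frac12\sum_i\E[\chi_i'(0)+R_i],
\end{equation}
where $R_i:=\chi_i(1)-\chi_i(0)-\{\chi_i'(0)+\chi_i'(1)\}/2$ is the error of the trapezoidal rule.

We always have $|R_i|\le2\sup_{[0,1]}|\chi_i'|\le2\theta_i^2$. So \eqref{eq:bad} gives $\sum_i\E[|R_i|1_{B_i}]\le2\kappa^2$. Outside $B_i$, \eqref{eq:adm} gives
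\[
|R_i|\le\frac1{12}\sup_{[0,1]}|\chi_i'''|
\le e^{9\kappa}\sum_{\bj\in[p]^4}\omega_\bj(W)\,|\tilde D_{ij_1}D_{ij_2}D_{ij_3}D_{ij_4}| .
\]
For each $\bj$, the arithmetic--geometric mean inequality gives
\[
\sum_i\E\bigl[|\tilde D_{ij_1}D_{ij_2}D_{ij_3}D_{ij_4}|\bigm|X\bigr]
\le\max_j\sum_i\E\bigl[\tilde D_{ij}^4+D_{ij}^4\bigm|X\bigr]\lesssim\Gamma .
\]
The weights sum to at most one, so $\sum_i\E|R_i|\lesssim1+\E\Gamma\lesssim L$.

Next, $y(X_i')$ and $\tilde y(X_i')$ are centered given $X$, so $\E[\tilde D_{ij}D_{ik}\mid X]=(1+P_i)\{(\tilde y_jy_k)(X_i)\}$. Also $\sum_iP_i\{(\tilde y_jy_k)(X_i)\}=\ip{\tilde y_j}{y_k}$. Hence \eqref{eq:swap} implies
\[
\Bigl|\Lambda(F)-\E\sum_{j,k}\partial_{jk}F(W)V_{jk}\Bigr|\lesssim L,\qquad
V_{jk}:=\frac12\sum_i(1-P_i)\{(\tilde y_jy_k)(X_i)\}+\ip{\tilde y_j}{y_k}-\Sigma_{jk}.
\]

\paragraph{Step 5: The covariance error.}
By \eqref{eq:hoef},
\[
V_{jk}=\frac12\sum_i(1-P_i)\{(\tilde y_jy_k)(X_i)\}
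+\frac12\bigl\{\ip{u_j}{u_k}-\E\ip{u_j}{u_k}\bigr\}
+\Bigl\{\ip{f_j}{u_k}+\frac12\ip{u_j}{f_k}\Bigr\}.
\]
Recall that $\sum_{j,k}|\partial_{jk}F|\le1$. By \eqref{eq:K}, the first term has expected maximum absolute value $\lesssim\sqrt{L\,\E\Gamma}\lesssim L$. The second term has the same bound by \eqref{eq:mom}. Since the Hessian of $F$ is symmetric, it remains to show that
\begin{equation}\label{eq:mixed}
\Bigl|\E\sum_{j,k}\partial_{jk}F(W)\sum_mh_{m,jk}\Bigr|\lesssim L,\qquad h_{m,jk}:=\ip{f_j}{u_{km}} .
\end{equation}

Each $h_{m,jk}$ is a centered function of $X_m$ alone. Write $h=h^\le+h^>$ with $h^\le=h1_{\{|h|\le1\}}$. Then
\[
h_{m,jk}=(1-P_m)h^\le_{m,jk}-\E h^>_{m,jk}+h^>_{m,jk}.
\]
By \eqref{eq:A1}, $\sum_m\E h_{m,jk}^2\le L$. So \eqref{eq:K} and \eqref{eq:P} give
\[
\E\max_{j,k}\Bigl|\sum_m(1-P_m)h^\le_{m,jk}\Bigr|\lesssim\sqrt{L(L+L)},
\qquad\text{and also}\qquad\sum_m\E|h^>_{m,jk}|\le L .
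\]
This handles the first two pieces.

For the last piece we use the weights. Outside $B_m$ we have $\omega_{jk}(W)\le e^{9\kappa}\omega_{jk}(W+D_m)$. The vector $W+D_m$ has the law of $W$ and is independent of $X_m$. Therefore
\[
\sum_m\sum_{j,k}\E\bigl[\omega_{jk}(W)|h^>_{m,jk}|1_{B_m^c}\bigr]
\le e^{9\kappa}\sum_{j,k}\E\omega_{jk}(W)\sum_m\E|h^>_{m,jk}|\le e^{9\kappa}L .
\]
On $B_m$, we use $|h_{m,jk}|\le|f_j|_2|u_{km}|_2$ together with \eqref{eq:A4} and \eqref{eq:bad}:
\[
\sum_m\sum_{j,k}\E\bigl[\omega_{jk}(W)|h^>_{m,jk}|1_{B_m}\bigr]
\le\sum_m\E\Bigl[\max_{j,k}|h_{m,jk}|\,1_{B_m}\Bigr]\le L .
\]
This proves \eqref{eq:mixed}, hence \eqref{eq:goal} and the theorem. \qed

\section{Proof of Auxiliary Results}

\subsection{Proof of Lemma \ref{lem:max}}\label{sec:pfmax}

Write $N(H):=\|\max_a|H_a|_s\|_r$, $\eta_i=(\eta_{ia})_a$ and $H:=\sum_i(1-P_i)\eta_i$. Let $X'$ be a copy of $X$ and let $\epsilon_i$ be uniform signs, all independent. We first prove the symmetrization inequality
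\begin{equation}\label{eq:sym}
N(H)\lesssim N\Bigl(\sum_i\epsilon_i\eta_i\Bigr).
\end{equation}
Let $X^\epsilon_i=X_i$ if $\epsilon_i=1$, and $X_i^\epsilon=X_i'$ otherwise. Then $(X^\epsilon,\epsilon)$ has the law of $(X,\epsilon)$. Put $T:=\prod_i(1+P_i)/2$. For integrable $\xi$,
\[
\E[\xi(X^\epsilon)\mid X]=T\xi,\qquad
\E[\epsilon_i\xi(X^\epsilon)\mid X]=\frac{1-P_i}2\prod_{l\ne i}\frac{1+P_l}2\,\xi=T(1-P_i)\xi .
\]
By Jensen's inequality, the first identity shows that $T$ is a contraction for $N$. The second gives $TH=\E[\sum_i\epsilon_i\eta_i(X^\epsilon)\mid X]$, and hence $N(TH)\le N(\sum_i\epsilon_i\eta_i)$.

It remains to remove $T$. If $\xi$ depends only on $(X_i)_{i\in I}$, then
\[
\xi=\sum_{I'\subset I}\ \prod_{i\in I'}(1-P_i)\prod_{i\in I\setminus I'}P_i\ \xi ,
\]
and $T$ multiplies the term indexed by $I'$ by $2^{-|I'|}$. Since $H$ has degree at most $5$, it follows that $\prod_{d=0}^5(1-2^dT)H=0$. Expanding the product gives $H=Q(T)\,TH$ for a fixed polynomial $Q$. Thus $N(H)\lesssim N(TH)$, which proves \eqref{eq:sym}.

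Now condition on $X$, and let $t=4L\ge r\vee s$. Bound the maximum over $a$ by the $\ell^t$ norm, and use Minkowski's integral inequality and Khintchine's inequality:
\begin{align*}
\Bigl(\E_\epsilon\max_a\Bigl|\sum_i\epsilon_i\eta_{ia}\Bigr|_s^r\Bigr)^{1/r}
&\le(np)^{2/t}\max_a\Bigl(\E_\epsilon\Bigl|\sum_i\epsilon_i\eta_{ia}\Bigr|_s^t\Bigr)^{1/t}\\
&\le\sqrt{et}\,\max_a\Bigl|\Bigl(\sum_i\eta_{ia}^2\Bigr)^{1/2}\Bigr|_s .
\end{align*}
Together with \eqref{eq:sym}, this proves \eqref{eq:K}.

For \eqref{eq:P}, let $A$ be its left side, and put $A_0=\|\max_a\sum_iP_i\eta_{ia}\|_r$ and $M=\|\max_{a,i}\eta_{ia}\|_r$. We may assume $M<\infty$, so that $A\le nM<\infty$. Since $\sum_i\eta_{ia}^2\le(\max_i\eta_{ia})\sum_i\eta_{ia}$, \eqref{eq:K} and the Cauchy--Schwarz inequality give $A\le A_0+C\sqrt{LMA}$. Hence $A\le2A_0+C^2LM$. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}\label{sec:pfsmooth}

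Put $\rho_j(w):=e^{w_j-b_j}\phi(w)$. Then $\sum_j\rho_j=1-\phi$ and $\partial_k\rho_j=\rho_j(1_{\{j=k\}}-\rho_k)$.

(i) Evaluate all functions at $w+tZ$. By Gaussian integration by parts and $\Sigma_{jk}\le\sigma^2$,
\[
\sigma\sqrt{2L}\ge\E|Z|_\infty\ge\E\sum_jZ_j\rho_j
=t\,\E\Bigl[\sigma^2\sum_j\rho_j-\sum_{j,k}\Sigma_{jk}\rho_j\rho_k\Bigr]
\ge t\sigma^2\,\E[\phi(1-\phi)] .
\]

(ii) For $\bj=(j_1,\dots,j_d)$, the chain rule gives
\[
\partial_\bj\phi=\sum_{\mathcal P}(-1)^{|\mathcal P|}\,|\mathcal P|!\;\phi\prod_{I\in\mathcal P}\rho_{j(I)} .
\]
The sum runs over the partitions $\mathcal P$ of $[d]$ such that $\bj$ takes a constant value $j(I)$ on each block $I$. Let $\bar\phi_\bj$ be the same sum without the signs. Then
\[
\sum_{\bj\in[p]^d}\bar\phi_\bj=\sum_{\mathcal P}|\mathcal P|!\;\phi\,(1-\phi)^{|\mathcal P|},
\]
where $\mathcal P$ now runs over all partitions of $[d]$. The sum of $|\mathcal P|!$ equals $3$ for $d=2$ and $75$ for $d=4$, which gives the constant $78$. Finally, passing from $w$ to $w'$ multiplies $\phi$ by at most $e^{|w-w'|_\infty}$, and each of the at most four factors $\rho_j$ by at most $e^{2|w-w'|_\infty}$. \qed

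\end{document}
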